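\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{m}}
\newcommand{\fQ}{\mathfrak{q}}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
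\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Lyubeznik numbers and reduction modulo $p$]{Lyubeznik numbers and reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an arbitrary ideal in a polynomial ring over the integers of a
number field. We determine the Lyubeznik numbers of its reduction modulo
$p$, for all but finitely many $p$, from data in characteristic zero. Each
Lyubeznik number in characteristic zero is the dimension of a $p$-adic
Galois representation, and we prove that the corresponding number in
characteristic $p$ is the dimension of the subspace fixed by inertia. We
also give sharp bounds in terms of Hodge numbers and decide when the two
numbers agree. The main tool is an $n$-hypercube that extends to all ideals
the one used by \`Alvarez Montaner and Vahidi for monomial ideals.
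\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fM)$ be an $n$-dimensional regular local ring containing a field
and let $I\subseteq R$ be an ideal. The Bass numbers of $H^r_I(R)$ are
finite by the work of C.~Huneke and R.~Y.~Sharp \cite{HS93} in positive
characteristic and of G.~Lyubeznik \cite{Ly93} in characteristic zero. The
numbers $\la_{j,i}(R/I):=\mu_j(\fM,H_I^{n-i}(R))$ depend only on $R/I$. If
$d=\dim R/I$, they form the {\it Lyubeznik table}
$$\Lambda(R/I)=\begin{pmatrix}
\la_{0,0}&\cdots&\la_{0,d}\\ &\ddots&\vdots\\ &&\la_{d,d}
\end{pmatrix}.$$

The definition does not mention the characteristic, but the values depend
on it strongly. A Cohen-Macaulay ring has a trivial table in characteristic
$p$, while a generic determinantal ring over $\bC$ need not. The table of
the cone over a projective scheme is independent of the embedding in
characteristic $p$, as proved by W.~Zhang \cite{Zh}, and T.~Reichelt,
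M.~Saito and U.~Walther \cite{RSW} showed that this fails over $\bC$. For a
fixed ideal with integer coefficients the table need not even stabilize as
$p$ grows. Examples of this kind go back to R.~Hartshorne and R.~Speiser
\cite{HaSp} (see also \cite{SW}).

\vskip 2mm

Monomial ideals are much better understood. Building on the descriptions of
$H^r_I(R)$ due to N.~Terai, M.~Musta\c{t}\u{a} \cite{Mu00} and K.~Yanagawa
\cite{Ya01}, J.~\`Alvarez Montaner and A.~Vahidi \cite{AV} computed
$\la_{j,i}$ as the homology of an {\it $n$-hypercube} of simplicial
cohomology groups. Further combinatorial results can be found in
\cite{AY,ShY}. At the end of \cite{AV} they ask for a topological
description of these invariants and for their dependence on the
characteristic. The purpose of this work is to answer the second question
for arbitrary ideals, outside a finite set of primes.

\vskip 2mm

Each characteristic has its own sheaf-theoretic description. Over $\bC$ it
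is due to R.~Garc\'{\i}a L\'opez and C.~Sabbah \cite{GS98}, who later
refined $\la_{j,i}$ by Hodge numbers \cite{GS25}. In characteristic $p$ it
is due to M.~Blickle and R.~Bondu \cite{BlBo}, and it was developed by
B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh and W.~Zhang
\cite{BBLSZ23}. For an isolated singularity both descriptions reduce to the
cohomology of the punctured spectrum. In that case the Frobenius action has
been related to the Hodge filtration by V.~Srinivas and S.~Takagi \cite{ST}
and, for hypersurfaces, to lengths of $D$-modules by T.~Bitoun \cite{Bi}.
For a general ideal, it follows from \cite{BBLSZ14} that the vanishing of
$H^r_I(R)$ passes from characteristic zero to almost all primes. The
difficulty with the numbers themselves is that the two descriptions use
perverse truncations in different categories, and these truncations do not
commute with specialization.

\vskip 2mm

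We get around this by eliminating the truncations. Let
$X=V(I)\subseteq\bA^n$ pass through the origin and, for
$\alpha\in\{0,1\}^n$, let $X_\alpha\subseteq X$ be the open set where the
monomial ${\bf x}^\alpha$ is nonzero. The compactly supported cohomology
groups $H^i_c(X_\alpha)$ form an $n$-hypercube. In Section $3$ we show that
in characteristic $p$, with coefficients in $\bF_p$, its $j$-th homology
has dimension $\la_{j,i}$. For monomial ideals this is the formula of
\cite{AV}.

\vskip 2mm

In characteristic zero, $\la_{j,i}$ is the dimension of a mixed Hodge
structure $L^{j,i}$. Over a number field $K$ it is also the dimension of a
$p$-adic Galois representation $L_p^{j,i}$. In Section $4$ we prove that
the hypercube computes these objects up to positive Tate twists.

\vskip 2mm

Section $5$ contains the main result (Theorem \ref{main}). For all but
finitely many primes $v$ of $K$, with residue field $k(v)$ of
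characteristic $p$ and inertia group $G_v^0$, we have
$$\la_{j,i}(X_K)=\dim_{\bQ_p}L_p^{j,i},\qquad
\la_{j,i}(X_{k(v)})=\dim_{\bQ_p}\big(L_p^{j,i}\big)^{G_v^0}.$$
No hypothesis is made on the singularities. We also prove, over any
finitely generated subring of $\bC$, that a general reduction $X_k$
satisfies
$$w_{j,i}\ \leq\ \la_{j,i}(X_k)\ \leq\ h_{j,i}\ \leq\
\tfrac12\big(w_{j,i}+\la_{j,i}(X_\bC)\big),$$
where $w_{j,i}=\dim W_0L^{j,i}$ and $h_{j,i}=\dim\Gr^0_FL^{j,i}$. Thus a
Lyubeznik number can only drop under general reduction, and it keeps its
value exactly when $L^{j,i}$ has weight zero.

\vskip 2mm

In Section $6$ we see that these bounds are sharp and that the exceptional
primes cannot be avoided. We do not prove that $h_{j,i}$ is always attained
on a dense set of primes. We show that this statement is equivalent to the
weak ordinarity conjecture of M.~Musta\c{t}\u{a} and V.~Srinivas \cite{MS}.

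\section{Local cohomology modules supported on arbitrary ideals}

Fix $n\geq1$. For a Noetherian ring $A$ we write $R_A=A[x_1,\dots,x_n]$ and
$\fM=(x_1,\dots,x_n)$. Let $I\subseteq\fM$ be an ideal and
$X=\Spec R_A/I$. Given a homomorphism from $A$ to a field $k$, we set
$$\la_{j,i}(X_k):=\mu_j\big(\fM,H^{n-i}_I(R_k)\big),\qquad 0\leq i,j\leq n.$$
These are the Lyubeznik numbers of $X_k$ at the origin. They are unchanged
by extensions of $k$.

\begin{remark}
Every Bass number of $M=H^r_I(R_k)$ is of this form. Let $\fQ\supseteq I$
be a prime with $\dim R_k/\fQ=e$, let $k'$ be its residue field, and let
$\mathfrak n\subseteq R_{k'}$ be the corresponding $k'$-rational point. The
map $(R_k)_\fQ\to(R_{k'})_{\mathfrak n}$ is flat and its closed fiber is a
complete intersection of dimension $e$. Hence
$\mu_j(\fQ,M)=\mu_{j+e}(\mathfrak n,M\otimes_kk')$, and a translation moves
$\mathfrak n$ to the origin.
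\end{remark}

\subsection{Cartier structure}

Let $k$ be algebraically closed of characteristic $p$. If $\phi$ is a
$p$-linear or $p^{-1}$-linear operator on a finite dimensional $k$-vector
space $V$, there is a functorial decomposition
$V=V_{\rm ss}\oplus V_{\rm nil}$ such that $\phi$ is bijective on the first
summand and nilpotent on the second. The map $\phi-1$ is surjective, and
its kernel $V^\phi$ satisfies $V^\phi\otimes_{\bF_p}k=V_{\rm ss}$. We call
$\dim_kV_{\rm ss}$ the {\it stable rank} of $\phi$.

An arbitrary pair $(V,\phi)$ is {\it locally finite} if $V$ is a union of
finite dimensional stable subspaces. This property passes to subquotients
and implies that $\phi-1$ is surjective. By the snake lemma,
$V\mapsto V^\phi$ is exact on locally finite pairs.

\vskip 2mm

Let $R=R_k$ and $\omega=R\,dx_1\wedge\dots\wedge dx_n\cong R$. The Cartier
operator $\kappa$ acts on rational $n$-forms and satisfies
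$\kappa(g^p\eta)=g\,\kappa(\eta)$. For $0\neq f\in R$, let
$D\subseteq\bP^n$ be the reduced union of $V(f)$ and the hyperplane at
infinity. The localization $\omega_f$ is the union of the spaces
$H^0(\bP^n,\omega_{\bP^n}(mD))$, $m\geq1$, and $\kappa$ sends the $m$-th of
them into the $\lceil m/p\rceil$-th. Therefore $(\omega_f,\kappa)$ is
locally finite and
\begin{equation}\label{poles}
(\omega_f)^\kappa=H^0(\bP^n,\omega_{\bP^n}(D))^\kappa .
\end{equation}
Through \v{C}ech complexes, the modules $H^r_I(\omega)_{{\bf x}^\alpha}$
and $H^j_\fM(H^r_I(\omega))$ inherit locally finite operators $\kappa$. We
refer to \cite{BlBoe} for the general theory of such modules.

\begin{lemma}\label{socle}
Let $N=H^j_\fM(H^{n-i}_I(\omega))$. Then
$\dim_{\bF_p}N^\kappa=\la_{j,i}(X_k)$.
\end{lemma}

\begin{proof}
The socle of $N$ has finite dimension $\la_{j,i}(X_k)$ by
\cite[Lemma 1.4]{Ly93} and \cite{Ly97}. If $\fM^{[p^e]}z=0$, then
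$\kappa^e(z)\in\soc N$. Hence the socle is stable under $\kappa$ and
contains $N^\kappa$. It remains to see that $\kappa$ is injective on it.

Consider the map $N\to\Hom_R(F_*R,N)$ that sends $z$ to
$g\mapsto\kappa(gz)$. The analogous map for $\omega_f$ is bijective, by
duality for the Frobenius $F$. Since $F_*R$ is free, the functor
$\Hom_R(F_*R,-)$ is exact, so the map is bijective for $N$ too. If
$z\in\soc N$ and $\kappa(z)=0$, then $\kappa(Rz)=\kappa(kz)=0$, and thus
$z=0$.
\end{proof}

\subsection{Hodge and Galois structure}

In characteristic zero we work in two settings at once.

\begin{itemize}
\item {\bf Hodge:} Schemes are of finite type over $\bC$ and the
coefficient field is $B=\bQ$. We use M.~Saito's mixed Hodge modules
\cite{Sa90}, so cohomology groups are mixed Hodge structures. For constant
coefficients these agree with those of P.~Deligne \cite{De,Sa00}.

\item {\bf Galois:} Schemes are of finite type over a number field $K$ and
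$B=\bQ_p$. Cohomology is \'etale cohomology over $\overline K$, viewed as a
representation of ${\rm Gal}(\overline K/K)$.
\end{itemize}

\noindent For a scheme $Z$, let $\cP^i_Z$ be the $i$-th perverse cohomology
of the constant sheaf $B_Z$ \cite{BBD}. We consider the stalk at the origin
$$L^{j,i}:=\mathcal H^{-j}(\cP^i_X)_0 ,$$
and we write $L_p^{j,i}$ when we mean the Galois setting. Under the
contravariant Riemann-Hilbert correspondence, $H^{n-i}_I(R_\bC)$ goes to
$\cP^i_X\otimes\bC$, and local cohomology at $\fM$ goes to the stalk at the
origin. This gives the known formula (see \cite{GS98,RSW})
\begin{equation}\label{RH}
\la_{j,i}(X_\bC)=\dim_\bQ L^{j,i}.
\end{equation}
By the comparison of \'etale and singular cohomology, we also have
$\la_{j,i}(X_K)=\dim_{\bQ_p}L_p^{j,i}$.

\subsection{The $n$-hypercube of an ideal}

For $\alpha\in\{0,1\}^n$ let $X_\alpha=X\cap\{{\bf x}^\alpha\neq0\}$. If
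$\alpha_t=0$, extension by zero gives a map
$H^i_c(X_{\alpha+\varepsilon_t},B)\to H^i_c(X_\alpha,B)$, where
$\varepsilon_t$ is the $t$-th unit vector. These maps commute, so they form
an $n$-hypercube in the sense of \cite{AV}, with $H^i_c(X_\alpha,B)$ at the
vertex ${\bf 1}-\alpha$. With the \v{C}ech signs we obtain a complex
$$\cM^i_\bullet(X,B):\quad 0\leftarrow H^i_c(X,B)\leftarrow
\bigoplus_{|\alpha|=1}H^i_c(X_\alpha,B)\leftarrow\cdots\leftarrow
H^i_c(X_{\bf 1},B)\leftarrow0,$$
in which $\alpha$ has homological degree $|\alpha|$. We use the same
notation for \'etale cohomology over an algebraically closed field of
characteristic $p$, with $B=\bF_p$, $\bZ_p$ or $\bQ_p$.

\section{Lyubeznik numbers in positive characteristic}

In this Section $k$ is algebraically closed of characteristic $p$ and
$X=X_k$. We identify the vertices of the hypercube with pieces of the local
cohomology modules.

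\begin{proposition}\label{pieces}
There are perfect pairings of finite dimensional $\bF_p$-vector spaces
$$H^i_c(X_\alpha,\bF_p)\times
\big(H^{n-i}_I(\omega)_{{\bf x}^\alpha}\big)^\kappa\lra\bF_p$$
under which extension by zero is adjoint to localization.
\end{proposition}

This yields a formula that is valid for every ideal and every $p$:

\begin{corollary}\label{charp}
$\la_{j,i}(X_k)=\dim_{\bF_p}{\rm H}_j\big(\cM^i_\bullet(X_k,\bF_p)\big)$.
\end{corollary}

\begin{proof}[Proof of the Proposition and the Corollary]
We first treat a principal open set $U=\{f\neq0\}\subseteq\bA^n$ with
$f\neq0$. Let $e:U\to\bP^n$ be the inclusion and $D$ the reduced
complement. The Artin-Schreier sequences of $\bP^n$ and $D$ give an exact
sequence of \'etale sheaves
$$0\lra e_!\bF_p\lra\cO(-D)\xrightarrow{F-1}\cO(-D)\lra0 .$$
As $F-1$ is surjective on cohomology, we get
$H^q_c(U,\bF_p)=H^q(\bP^n,\cO(-D))^F$. This group vanishes for $q\neq n$.

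The Serre duality pairing between $H^n(\cO(-D))$ and
$H^0(\omega_{\bP^n}(D))$ satisfies
$\langle F\xi,\eta\rangle=\langle\xi,\kappa\eta\rangle^p$. The semisimple
part of each space is therefore orthogonal to the nilpotent part of the
other, and the fixed vectors pair perfectly with values in $\bF_p$. By
\eqref{poles},
\begin{equation}\label{dual}
H^n_c(U,\bF_p)\cong\big((\omega_f)^\kappa\big)^{\ast}.
\end{equation}
For a smaller principal open set, with complement $D'$, the inclusion
$\cO(-D')\subseteq\cO(-D)$ induces extension by zero and is dual to
$\omega_{\bP^n}(D)\subseteq\omega_{\bP^n}(D')$. So \eqref{dual} is natural
in $U$.

Now let $f_1,\dots,f_m$ be nonzero generators of $I$. For
$J\subseteq\{1,\dots,m\}$, let $U_{J,\alpha}\subseteq\bA^n$ be the open set
where ${\bf x}^\alpha\prod_{t\in J}f_t\neq0$. The constant sheaves on these
sets, extended by zero, form a left resolution of the constant sheaf on
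$X_\alpha$ extended by zero, with $J$ in degree $|J|$. One checks this on
stalks. Each term has compactly supported cohomology only in degree $n$, so
$$H^i_c(X_\alpha,\bF_p)={\rm H}_{n-i}\Big(\bigoplus_{|J|=\bullet}
H^n_c(U_{J,\alpha},\bF_p)\Big).$$
By \eqref{dual}, the complex on the right is dual to the $\kappa$-fixed
part of the \v{C}ech complex of $\omega_{{\bf x}^\alpha}$ on
$f_1,\dots,f_m$. Taking fixed vectors is exact, and the Proposition
follows.

Consequently $\cM^i_\bullet(X,\bF_p)$ is dual to the fixed part of the
\v{C}ech complex of $H^{n-i}_I(\omega)$ on $x_1,\dots,x_n$. By exactness
again, its $j$-th homology is dual to $H^j_\fM(H^{n-i}_I(\omega))^\kappa$.
Lemma \ref{socle} gives the Corollary.
\end{proof}

\begin{remark}
Suppose that $I$ is a squarefree monomial ideal. The operator $\kappa$
divides multidegrees by $p$ and fixes
$dx_1\wedge\dots\wedge dx_n/{\bf x}^{\bf 1}$. Hence the fixed vectors span
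the part of multidegree zero, and
$\cM^i_\bullet(X,\bF_p)\otimes k$ is the complex attached to
$H^{n-i}_I(R)$ in \cite[\S3]{AV}. For general $I$, the exactness used above
is an elementary counterpart of the Artin vanishing for perverse
$\bF_p$-sheaves in \cite{BBLSZ23}.
\end{remark}

\section{Lyubeznik numbers in characteristic zero}

In characteristic zero the hypercube does not always compute $\la_{j,i}$,
and we have to control the error. We work in either setting of Section
$2.2$.

An object is {\it effective} (resp. {\it negligible}) if it can be obtained
by subquotients and extensions from the objects $H^q(Y,B)(-t)$, with $Y$
smooth projective and $t\geq0$ (resp. $t\geq1$). If $V$ is effective, then
$V(-1)$ is negligible. All groups $H^q_c(Z,B)$ are effective, by resolution
of singularities, the long exact sequence of a closed subset, and induction
on $\dim Z$.

\begin{lemma}\label{lef}
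Let $Z$ be affine. Then $H^q_c(Z,\cP^i_Z)$ is zero for $q<0$, effective for
$q=0$, and negligible for $q>0$. The edge map
$H^i_c(Z,B)\to H^0_c(Z,\cP^i_Z)$ has negligible kernel and cokernel.
\end{lemma}

\begin{proof}
The vanishing for $q<0$ is Artin's theorem \cite[\S4.1]{BBD}. For the rest
we use the classical weak Lefschetz argument and induction on $\dim Z$,
starting with $Z=\emptyset$.

Embed $Z$ as a closed subscheme of $\bA^N$ and let $e:Z\to\bP^N$ be the
inclusion. Since $e$ is affine and quasi-finite, $\mathcal Q=e_!\cP^i_Z$ is
perverse. Choose a Whitney stratification of $\bP^N$ adapted to $Z$. Let
$u:H\to\bP^N$ be a hyperplane, defined over the ground field and transverse
to all strata, and set $Z'=Z\cap H$. Transversality gives
$$u^!\mathcal Q\cong u^*\mathcal Q(-1)[-2],\qquad
\cP^i_Z|_{Z'}\cong\cP^{i-1}_{Z'}[1].$$
Let $q>0$. Artin's theorem gives $H^q(\bP^N\setminus H,\mathcal Q)=0$, so
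$H^q(H,u^!\mathcal Q)\to H^q(\bP^N,\mathcal Q)$ is onto. In other words, we
have a surjection
$$H^{q-1}_c(Z',\cP^{i-1}_{Z'})(-1)\lra H^q_c(Z,\cP^i_Z).$$
The source is negligible by induction, and hence so is the target.

Finally consider the spectral sequence
$$E_2^{q,i}=H^q_c(Z,\cP^i_Z)\Longrightarrow H^{q+i}_c(Z,B).$$
Its columns vanish for $q<0$ and are negligible for $q>0$. This proves the
assertion on the edge map. Since $H^i_c(Z,B)$ is effective, so is
$E_2^{0,i}$.
\end{proof}

The following is the characteristic zero counterpart of Corollary
\ref{charp}.

\begin{proposition}\label{char0}
There is a morphism
$$\epsilon:{\rm H}_j\big(\cM^i_\bullet(X,B)\big)\lra L^{j,i}$$
with negligible kernel and cokernel. In particular $L^{j,i}$ is effective.
\end{proposition}

\begin{proof}
Let $e_\alpha:X_\alpha\to X$ be the inclusion. The open sets
$X_{\varepsilon_t}$ cover $X\setminus\{0\}$. So the complex of perverse
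sheaves with terms
$\bigoplus_{|\alpha|=m}e_{\alpha!}e_\alpha^*\cP^i_X$ in degree $-m$
represents the restriction of $\cP^i_X$ to the origin. Since
$e_\alpha^*\cP^i_X=\cP^i_{X_\alpha}$, we obtain a spectral sequence
$$E_1^{-m,q}=\bigoplus_{|\alpha|=m}H^q_c(X_\alpha,\cP^i_{X_\alpha})
\Longrightarrow\mathcal H^{q-m}(\cP^i_X)_0 .$$
Each $X_\alpha$ is affine. By Lemma \ref{lef} the rows $q<0$ vanish and the
rows $q>0$ are negligible. Thus the edge map $E_2^{-j,0}\to L^{j,i}$ has
negligible kernel and cokernel.

The edge maps of Lemma \ref{lef} commute with extension by zero. They
define a morphism of complexes $\cM^i_\bullet(X,B)\to E_1^{-\bullet,0}$
with termwise negligible kernel and cokernel. The map induced on homology
then has negligible kernel and cokernel. We let $\epsilon$ be its composite
with $E_2^{-j,0}\to L^{j,i}$.
\end{proof}

In the Hodge setting we define
$$h_{j,i}:=\dim_\bC\Gr^0_FL^{j,i}_\bC,\qquad w_{j,i}:=\dim_\bQ W_0L^{j,i}.$$
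Up to duality, these are sums of the Hodge-Lyubeznik numbers of
\cite{GS25}.

In the Galois setting, let $v$ be a prime of $K$ above $p$, with
decomposition group $G_v$ and inertia group $G_v^0$. Let $\cN_v$ be the
class of finite dimensional $\bQ_p$-representations of $G_v$ that have no
nonzero unramified subquotient. It is closed under subquotients and
extensions.

\begin{corollary}\label{kill}
\begin{itemize}
\item[i)] In the Hodge setting, $\epsilon$ induces isomorphisms on
$\Gr^0_F$ and on $W_0$, and $2h_{j,i}-w_{j,i}\leq\la_{j,i}(X_\bC)$.
\item[ii)] In the Galois setting, the kernel and cokernel of $\epsilon$
belong to $\cN_v$.
\end{itemize}
\end{corollary}

\begin{proof}
i) The functors $\Gr^0_F$ and $W_0$ are exact and vanish on negligible
objects. The Hodge numbers $h^{a,b}=h^{b,a}$ of $L^{j,i}$ vanish unless
$a,b\geq0$. So $h_{j,i}=\sum_bh^{0,b}$ and $w_{j,i}=h^{0,0}$, and the
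inequality follows from \eqref{RH}.

ii) Normalize Hodge-Tate weights so that $\bQ_p(-1)$ has weight $1$. By
\cite{Fa88}, the weights of $H^q(Y,\bQ_p)(-t)$ are at least $t$. The same
holds for its subquotients, whereas an unramified representation has only
the weight $0$.
\end{proof}

\section{Reduction modulo $p$}

Let $A\subseteq\bC$ be a finitely generated subring with fraction field
$K$, and let $I\subseteq\fM\subseteq R_A$ be an ideal. We will repeatedly
replace $A$ by $A[1/a]$ with $a\neq0$.

\subsection{Building a common model}\label{model}

Let $\overline X\subseteq\bP^n_A$ be the closure of $X$. Let $H_0$ be the
hyperplane at infinity and $H_t=\{x_t=0\}$ for $1\leq t\leq n$. Setting
$H_\alpha=H_0\cup\bigcup_{\alpha_t=1}H_t$, we have
$X_\alpha=\overline X\setminus H_\alpha$.

Choose smooth projective $K$-schemes $\widetilde X$ and $\widetilde H_t$
that map onto $\overline X_K$ and $\overline X_K\cap H_t$ respectively. By
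\cite[\S6.2]{De}, the scheme
$$Y_0=\widetilde X\sqcup\widetilde H_0\sqcup\dots\sqcup\widetilde H_n$$
is the first term of a proper hypercover $Y_\bullet\to\overline X_K$ with
every $Y_m$ smooth and projective.

Let $Z^\alpha_m\subseteq Y_m$ be the open and closed subscheme on which all
the $m+1$ vertex maps $Y_m\to Y_0$ take values in
$\widetilde H_0\sqcup\bigsqcup_{\alpha_t=1}\widetilde H_t$. Then
$Z^\alpha_\bullet$ is a proper hypercover of
$\overline X_K\cap H_\alpha$. Indeed, $Z_0^\alpha$ maps onto this set, and
for $m\geq1$ the map from $Z^\alpha_m$ to the coskeleton is a base change
of the corresponding map for $Y_m$. We put
$Y^\alpha_m=Y_m\setminus Z^\alpha_m$, which is again smooth and projective.

We keep only the levels $m\leq n+1$. After localizing $A$, all these
schemes and maps are defined over $A$, the schemes $Y_m$ are smooth and
projective over $A$, and the hypercover conditions hold on every fiber.

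For $\mathcal F$ a constant sheaf or the structure sheaf, let
$\cK_\alpha(\mathcal F)$ be the complex computing the relative cohomology
of the truncated pair $(Y_\bullet,Z^\alpha_\bullet)$. It is the total
complex of
$$R\Gamma(Y_0^\alpha,\mathcal F)\lra R\Gamma(Y_1^\alpha,\mathcal F)\lra
\cdots\lra R\Gamma(Y_{n+1}^\alpha,\mathcal F).$$
The inclusions $Z^\alpha_\bullet\subseteq Z^{\alpha+\varepsilon_t}_\bullet$
give commuting maps $\cK_{\alpha+\varepsilon_t}\to\cK_\alpha$. Proper
hypercovers satisfy cohomological descent for singular cohomology and for
\'etale cohomology with any torsion coefficients \cite[\S5.3]{De}, and the
truncation does not affect degrees $\leq n$. Hence, on every geometric
fiber and compatibly with $\alpha$,
\begin{equation}\label{descent}
H^i(\cK_\alpha(B))=H^i_c(X_\alpha,B)\qquad(i\leq n).
\end{equation}

Consider the finitely generated $A$-modules
$$E^i_\alpha=H^i(\cK_\alpha(\cO)),\qquad
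W^i_\alpha=H^i\big(H^0(Y^\alpha_\bullet,\cO)\big).$$
They form hypercubes with associated complexes $E^i_\bullet$ and
$W^i_\bullet$, and there is an edge map $W^i_\bullet\to E^i_\bullet$.
Deligne's construction of the mixed Hodge structure on relative cohomology
\cite[\S\S8.1, 8.3]{De} gives, for $i\leq n$,
$$E^i_\alpha\otimes\bC=\Gr^0_FH^i_c(X_{\alpha,\bC},\bC),\qquad
W^i_\alpha\otimes\bC=W_0H^i_c(X_{\alpha,\bC},\bC).$$
The edge map becomes the natural map $W_0V\to V/F^1V=\Gr^0_FV$, which is
injective for every effective $V$. By Corollary \ref{kill},
\begin{equation}\label{WE}
{\rm H}_j(W^i_\bullet)\lra{\rm H}_j(E^i_\bullet)
\end{equation}
is a generically injective map between modules of ranks $w_{j,i}$ and
$h_{j,i}$.

We localize $A$ once more so that the following finitely many modules are
free: all $H^q(Y^\alpha_m,\cO)$, $E^i_\alpha$ and $W^i_\alpha$, and the
source, target and cokernel of each map \eqref{WE}. Their formation then
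commutes with any base change, and \eqref{WE} is split injective. A
homomorphism from this localized ring to an algebraically closed field of
positive characteristic will be called a {\it good reduction}.

\subsection{Hodge bounds}

\begin{theorem}\label{hodge}
For every good reduction $A\to k$, the number $\la_{j,i}(X_k)$ is the
stable rank of the Frobenius on the $h_{j,i}$-dimensional space
${\rm H}_j(E^i_\bullet)\otimes_Ak$. Moreover,
$$w_{j,i}\leq\la_{j,i}(X_k)\leq h_{j,i}\leq
\tfrac12\big(w_{j,i}+\la_{j,i}(X_\bC)\big)\leq\la_{j,i}(X_\bC).$$
\end{theorem}

\begin{proof}
The absolute Frobenius of the schemes $Y_{m,k}$ acts $p$-linearly on
$E^i_\bullet\otimes k$ and on $W^i_\bullet\otimes k$. The Artin-Schreier
sequence and the surjectivity of $F-1$ give
\begin{equation}\label{AS}
H^i(\cK_\alpha(\bF_p))=(E^i_\alpha\otimes k)^F
\end{equation}
for all $i$. By \eqref{descent}, for $i\leq n$ this says
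$\cM^i_\bullet(X_k,\bF_p)=(E^i_\bullet\otimes k)^F$. Taking fixed vectors
commutes with homology, so Corollary \ref{charp} gives the first assertion
and the bound $\la_{j,i}(X_k)\leq h_{j,i}$.

Each $H^0(Y^\alpha_{m,k},\cO)$ is a product of copies of $k$, on which $F$
is bijective. Hence $F$ is bijective on ${\rm H}_j(W^i_\bullet)\otimes k$.
By \eqref{WE} this is a stable subspace of
${\rm H}_j(E^i_\bullet)\otimes k$ of dimension $w_{j,i}$, which gives the
lower bound. The last two inequalities follow from Corollary \ref{kill} and
\eqref{RH}.
\end{proof}

A single good reduction therefore decides whether a Lyubeznik number keeps
its value:

\begin{corollary}\label{indep}
For fixed $i$ and $j$, the following are equivalent:
\begin{itemize}
\item[i)] $\la_{j,i}(X_k)=\la_{j,i}(X_\bC)$ for some good reduction.
\item[ii)] $\la_{j,i}(X_k)=\la_{j,i}(X_\bC)$ for every good reduction.
\item[iii)] $L^{j,i}$ is pure of weight zero.
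\end{itemize}
\end{corollary}

\begin{proof}
Condition iii) means $w_{j,i}=\la_{j,i}(X_\bC)$. By Theorem \ref{hodge} it
is implied by i) and implies ii). Good reductions exist, so ii) implies i).
\end{proof}

The excluded primes can be chosen independently of the point. We write
$\fM_b$ for the maximal ideal of a rational point $b$.

\begin{corollary}
Let $I\subseteq\bZ[x_1,\dots,x_n]$ be any ideal. There are an integer $N$
and a finite set $\Sigma\subseteq\bC^n$ with the following property. For
every algebraically closed field $k$ of characteristic $p>N$ and every zero
$b\in k^n$ of $I$, there is $c\in\Sigma$ such that
$$\mu_j(\fM_b,H^r_I(R_k))\leq\mu_j(\fM_c,H^r_I(R_\bC))\qquad
\text{for all } j,r.$$
\end{corollary}

\begin{proof}
Let $Z=\Spec A$ be an integral closed subscheme of $V(I)$. If $A$ has
positive characteristic, we take $N$ larger than this characteristic.
Otherwise we embed $A$ in $\bC$ and put the resulting point $c\in\bC^n$ in
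$\Sigma$. After translating $c$ to the origin, Theorem \ref{hodge} applies
to $IR_A$. It gives the inequality for all $b$ lying over a dense open
subset of $Z$. We conclude by Noetherian induction.
\end{proof}

\subsection{Inertia invariants}

We now come to the exact formula.

\begin{theorem}\label{main}
Let $K$ be a number field with ring of integers $O_K$, let
$I\subseteq(x_1,\dots,x_n)$ be an ideal of $O_K[x_1,\dots,x_n]$, and let
$X=V(I)$. For all but finitely many primes $v$ of $K$, with residue
characteristic $p$, and for all $i,j$, we have
$$\la_{j,i}(X_{k(v)})=\dim_{\bQ_p}\big(L_p^{j,i}\big)^{G_v^0}.$$
\end{theorem}

Take $A=O_K[1/a]$ as in Section \ref{model}, with $a$ divisible by the
discriminant of $K$. We will prove the formula for every $v\nmid a$. Let
$k=\overline{k(v)}$, let $S$ be the ring of Witt vectors of $k$, and let
$C\supseteq S$ be the completed algebraic closure of $K_v$. Since $v$ is
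unramified, $S$ is an $A$-algebra. The first step is to pass from $\bF_p$
to $\bQ_p$ on the special fiber.

\begin{lemma}\label{lattice}
\begin{itemize}
\item[i)] For $Y=Y^\alpha_m$, the natural map
$H^q(Y_k,\bZ_p)\to H^q(Y,\cO)\otimes_AS$ is injective.
\item[ii)] $\la_{j,i}(X_k)=\dim_{\bQ_p}{\rm H}_j\big(\cM^i_\bullet(X_k,\bQ_p)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cK$ denote either $\cK_\alpha$ or $R\Gamma(Y,-)$. Put
$E^q=H^q(\cK(\cO))$, a free $A$-module, and let $T^q$ be the finitely
generated $\bZ_p$-module $H^q(\cK(\bZ_p))$ computed on the fiber over $k$.
The maps of \'etale sheaves $\bZ/p^r\to\cO\otimes_AS/p^r$ give, in the
limit, a map $\theta:T^q\to E^q\otimes S$. Its reduction modulo $p$ is the
composite
$$T^q/pT^q\hookrightarrow H^q(\cK(\bF_p))=(E^q\otimes k)^F
\hookrightarrow E^q\otimes k,$$
where the equality is obtained as in \eqref{AS}.

If $T^q$ had torsion, it would contain a torsion element outside $pT^q$.
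The image of this element in the free module $E^q\otimes S$ would be
nonzero, which is impossible. So every $T^q$ is free, and therefore
$T^q/pT^q=H^q(\cK(\bF_p))$. It follows that
$T^q\otimes S\to E^q\otimes S$ reduces modulo $p$ to the inclusion of
$(E^q\otimes k)_{\rm ss}$. Hence it is injective with free cokernel. This
proves i).

For ii), set $T_\bullet=\cM^i_\bullet(X_k,\bZ_p)$. We have just obtained an
exact sequence of complexes of free $S$-modules
$$0\lra T_\bullet\otimes S\lra E^i_\bullet\otimes S\lra Q_\bullet\lra0 .$$
Modulo $p$ it splits as a sequence of complexes, because the nilpotent part
is a complement to the semisimple part. Let $d_T,d_E,d_Q$ be the
differentials in a given degree, and denote reduction modulo $p$ by a bar.
Then
$$\rk d_E\geq\rk d_T+\rk d_Q\geq\rk\bar d_T+\rk\bar d_Q=\rk\bar d_E .$$
The two ends are equal, since the terms and the homology of $E^i_\bullet$
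are free over $A$. Thus $\rk d_T=\rk\bar d_T$ in every degree. So
$T_\bullet\otimes\bQ_p$ and $T_\bullet/p=\cM^i_\bullet(X_k,\bF_p)$ have
homology of the same dimensions, and Corollary \ref{charp} applies.
\end{proof}

For $Y$ proper over $A$, proper base change identifies the cohomology of
$Y_k$ with that of $Y_S$. Restriction to $Y_C$ then gives a
$G_v$-equivariant {\it specialization map}
$${\rm sp}:H^q(Y_k,\bQ_p)\lra H^q(Y_{\overline K},\bQ_p),$$
whose source is unramified. The next statement is a form of the $p$-adic
invariant cycle theorem in the case of good reduction (cf. \cite{Wu}). We
include the argument.

\begin{lemma}\label{sp}
For $Y=Y^\alpha_m$, the map ${\rm sp}$ is injective and its cokernel
belongs to $\cN_v$.
\end{lemma}

\begin{proof}
Pulling back from the $p$-adic completion of $Y_S$ to the pro-\'etale site
of the rigid space $Y_C$ gives a commutative square
$$\begin{CD}
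H^q(Y_k,\bZ_p) @>{\rm sp}>> H^q(Y_C,\bZ_p)\\
@VVV @VVV\\
H^q(Y_C,\cO) @>>> H^q(Y_{C,\text{pro\'et}},\widehat\cO).
\end{CD}$$
The left arrow is injective by Lemma \ref{lattice}. The bottom arrow is an
edge map of the Hodge-Tate spectral sequence, and it is injective because
that sequence degenerates \cite[Thm. 13.3]{BMS}. So ${\rm sp}$ is
injective.

The representation $V=H^q(Y_{\overline K},\bQ_p)$ of $G_v$ is crystalline,
and $D_{\rm cris}(V)$ is the rational crystalline cohomology of $Y_{k(v)}$
\cite{Fa89,BMS}. The slope zero part of the latter has dimension
$\dim H^q(Y_k,\bQ_p)$ \cite[II, \S5]{Il}. Subquotients of $V$ are
crystalline, $D_{\rm cris}$ is exact on them, and it takes unramified
representations to isocrystals of slope zero. Hence the unramified
composition factors of $V$ have total dimension at most
$\dim H^q(Y_k,\bQ_p)$. The image of ${\rm sp}$ already accounts for all of
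them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Call a map of $G_v$-representations an {\it $\cN_v$-isomorphism} if its
kernel and cokernel belong to $\cN_v$. These are the maps that become
invertible in the quotient abelian category by $\cN_v$.

Specialization is defined on the complexes $\cK_\alpha(\bQ_p)$, compatibly
with $\alpha$ and with the spectral sequences
$$E_1^{m,q}=H^q(Y^\alpha_m,\bQ_p)\Longrightarrow
H^{m+q}(\cK_\alpha(\bQ_p)).$$
By Lemma \ref{sp} it is an $\cN_v$-isomorphism on the first page, and hence
on the abutment. By \eqref{descent} we obtain a morphism of complexes
$\cM^i_\bullet(X_k,\bQ_p)\to\cM^i_\bullet(X_{\overline K},\bQ_p)$ that is
an $\cN_v$-isomorphism in each degree. Passing to homology and using
Corollary \ref{kill}, we see that the composite
$$\psi:{\rm H}_j\big(\cM^i_\bullet(X_k,\bQ_p)\big)\xrightarrow{\ \rm sp\ }
{\rm H}_j\big(\cM^i_\bullet(X_{\overline K},\bQ_p)\big)
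\xrightarrow{\ \epsilon\ }L_p^{j,i}$$
is an $\cN_v$-isomorphism.

The source of $\psi$ is unramified. Its kernel is then unramified and
belongs to $\cN_v$, so it is zero. The inertia invariants of its cokernel
vanish for the same reason. Therefore $\psi$ is an isomorphism onto
$(L_p^{j,i})^{G_v^0}$. By Lemma \ref{lattice} its source has dimension
$\la_{j,i}(X_k)=\la_{j,i}(X_{k(v)})$.
\end{proof}

\section{Examples and ordinary primes}

\begin{example}
For a squarefree monomial ideal, the complex of \cite{AV} is built from the
cohomology of finitely many simplicial complexes. Its homology has the same
dimension over $\bF_p$ and over $\bQ$ when $p$ is large. By Corollary
\ref{indep}, every $L^{j,i}$ has weight zero.

For the six-vertex triangulation of the real projective plane, $\la_{0,2}$
is $1$ in characteristic two and $0$ in characteristic zero
\cite[\S4.2]{AV}. So some primes must be excluded in Theorems \ref{hodge}
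and \ref{main}.
\end{example}

\begin{example}\label{cone}
Let $X$ be the cone over a connected projective local complete intersection
$V$, and let $2\leq i\leq\dim V$. Then $H^{n-i}_I(R)$ is supported at the
origin. In characteristic zero,
$$L^{0,i}=H^i_{\{0\}}(X,B)=H^{i-1}(X\setminus\{0\},B).$$
By the Gysin sequence, this agrees with $H^{i-1}(V,B)$ up to negligible
objects.

In characteristic $p$, Proposition \ref{pieces} shows that only the vertex
$\alpha={\bf 0}$ contributes to the hypercube. Now $X\setminus\{0\}$ is the
complement of the zero section in a line bundle over $V$, and
$H^*_c(\bA^1,\bF_p)=0$. We recover the formula
$\la_{0,i}=\dim H^{i-1}(V,\bF_p)$ (cf. \cite{BlBo}).

\vskip 2mm

$\bullet$ Let $V=\bP^1\times\bP^2$, so that $I$ is generated by the maximal
minors of a generic $2\times3$ matrix. Then $L_p^{0,3}=\bQ_p(-1)$, on which
inertia acts nontrivially. Accordingly $\la_{0,3}$ drops from $1$ to $0$.

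\vskip 2mm

$\bullet$ Let $V=\Gamma\times\bP^1$, where $\Gamma$ is an irreducible curve
of geometric genus $g$ whose singularities are $\delta$ nodes. Then
$L^{0,2}=H^1(\Gamma,B)$, and
$$w_{0,2}=\delta,\qquad h_{0,2}=g+\delta,\qquad
\la_{0,2}(X_\bC)=2g+\delta .$$
For a general reduction, $\la_{0,2}(X_k)$ is $\delta$ plus the $p$-rank of
the normalization of $\Gamma_k$. We have
$2h_{0,2}=w_{0,2}+\la_{0,2}(X_\bC)$. If the normalization is an elliptic
curve with complex multiplication, each of the bounds $w_{0,2}$ and
$h_{0,2}$ is attained for infinitely many primes.
\end{example}

The {\it weak ordinarity conjecture} \cite[Conj. 1.1]{MS} concerns a smooth
connected projective variety $Y$ of dimension $d$ over $\bC$, with a model
over a finitely generated subring $A$. It predicts that Frobenius is
bijective on $H^d(Y_s,\cO)$ for a dense set of closed points
$s\in\Spec A$. It is known to govern the comparison of Du Bois and
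$F$-injective singularities \cite{BST}. It plays the same role here.

\begin{proposition}
The following statements are equivalent:
\begin{itemize}
\item[i)] The weak ordinarity conjecture holds.
\item[ii)] For all $A$ and $I$ as in Section $5$, there is a dense set of
closed points $s\in\Spec A$ such that $\la_{j,i}(X_{k(s)})=h_{j,i}$ for all
$i,j$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume i). We may enlarge $A$, since a dominant morphism preserves dense
sets. For $0<q\leq\dim Y$, the space $H^q(Y,\cO)$ embeds in the top
cohomology of a smooth $q$-dimensional linear section of $Y$. Finitely many
varieties can be treated together by taking their product. So, as observed
in \cite[\S5]{MS}, there is a dense set of points $s$ at which Frobenius is
bijective on all the spaces $H^q(Y^\alpha_{m,s},\cO)$. At these points it
is bijective on the reductions of all $E^i_\alpha$, and hence on those of
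all ${\rm H}_j(E^i_\bullet)$. Theorem \ref{hodge} gives ii).

Assume ii), and let $Y$ have dimension $d\geq1$. Apply Example \ref{cone}
to $V=Y\times\bP^1$ and $i=d+1$. Then $h_{0,d+1}=\dim H^d(Y,\cO)$, while
for general $s$ the number $\la_{0,d+1}(X_{k(s)})$ is the stable rank of
Frobenius on $H^d(Y_s,\cO)$. This gives i).
\end{proof}

\section{Questions}

We close with three problems that our methods leave open.

\vskip 2mm

$\bullet$ {\bf Exceptional primes:} The primes excluded in Theorem
\ref{main} depend on the choice of a hypercover. For monomial ideals the
failures come from torsion in simplicial cohomology and in the homology of
the hypercube. Is there an intrinsic description of the exceptional set for
an arbitrary ideal, and a correction term at those primes?

\vskip 2mm

$\bullet$ {\bf A single representation:} Theorem \ref{main} uses a
different coefficient field for each $p$. Fix a prime $\ell$. For almost
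all $v$, is $\la_{j,i}(X_{k(v)})$ the number of eigenvalues of the
geometric Frobenius at $v$ on $L_\ell^{j,i}$ that are $p$-adic units? This
asks for independence of $\ell$ for the homology of the hypercube.

\vskip 2mm

$\bullet$ {\bf Length of local cohomology modules:} Bass numbers do not
determine composition factors. Can the length of $H^r_I(R_k)$ as a
$D$-module be read off in a similar way from the composition factors of
$\cP^{n-r}_X$? For isolated hypersurface singularities, see \cite{Bi}.

\begin{thebibliography}{99}

\bibitem{AV} J.~\`Alvarez Montaner and A.~Vahidi, {\it Lyubeznik numbers of
monomial ideals}, Trans. Amer. Math. Soc. {\bf 366} (2014).

\bibitem{AY} J.~\`Alvarez Montaner and K.~Yanagawa, {\it Lyubeznik numbers
of local rings and linear strands of graded ideals}, Nagoya Math. J.
{\bf 231} (2018).

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, {\it Faisceaux
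pervers}, Ast\'erisque {\bf 100} (1982).

\bibitem{BBLSZ14} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh and
W.~Zhang, {\it Local cohomology modules of a smooth $\bZ$-algebra have
finitely many associated primes}, Invent. Math. {\bf 197} (2014).

\bibitem{BBLSZ23} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh and
W.~Zhang, {\it Applications of perverse sheaves in commutative algebra},
arXiv:2308.03155.

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, {\it Integral $p$-adic
Hodge theory}, Publ. Math. IH\'ES {\bf 128} (2018).

\bibitem{BST} B.~Bhatt, K.~Schwede and S.~Takagi, {\it The weak ordinarity
conjecture and $F$-singularities}, Adv. Stud. Pure Math. {\bf 74} (2017).

\bibitem{Bi} T.~Bitoun, {\it Length of local cohomology in positive
characteristic and ordinarity}, Int. Math. Res. Not. (2020).

\bibitem{BlBoe} M.~Blickle and G.~B\"ockle, {\it Cartier modules:
finiteness results}, J. Reine Angew. Math. {\bf 661} (2011).

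\bibitem{BlBo} M.~Blickle and R.~Bondu, {\it Local cohomology
multiplicities in terms of \'etale cohomology}, Ann. Inst. Fourier {\bf 55}
(2005).

\bibitem{De} P.~Deligne, {\it Th\'eorie de Hodge III}, Publ. Math. IH\'ES
{\bf 44} (1974).

\bibitem{Fa88} G.~Faltings, {\it $p$-adic Hodge theory}, J. Amer. Math.
Soc. {\bf 1} (1988).

\bibitem{Fa89} G.~Faltings, {\it Crystalline cohomology and $p$-adic Galois
representations}, in: Algebraic analysis, geometry, and number theory,
Johns Hopkins Univ. Press, 1989.

\bibitem{GS98} R.~Garc\'{\i}a L\'opez and C.~Sabbah, {\it Topological
computation of local cohomology multiplicities}, Collect. Math. {\bf 49}
(1998).

\bibitem{GS25} R.~Garc\'{\i}a L\'opez and C.~Sabbah, {\it Hodge-Lyubeznik
numbers}, C. R. Math. Acad. Sci. Paris (2025).

\bibitem{HaSp} R.~Hartshorne and R.~Speiser, {\it Local cohomological
dimension in characteristic $p$}, Ann. of Math. {\bf 105} (1977).

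\bibitem{HS93} C.~Huneke and R.~Y.~Sharp, {\it Bass numbers of local
cohomology modules}, Trans. Amer. Math. Soc. {\bf 339} (1993).

\bibitem{Il} L.~Illusie, {\it Complexe de de Rham-Witt et cohomologie
cristalline}, Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979).

\bibitem{Ly93} G.~Lyubeznik, {\it Finiteness properties of local cohomology
modules (an application of $D$-modules to commutative algebra)}, Invent.
Math. {\bf 113} (1993).

\bibitem{Ly97} G.~Lyubeznik, {\it $F$-modules: applications to local
cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math.
{\bf 491} (1997).

\bibitem{Mu00} M.~Musta\c{t}\u{a}, {\it Local cohomology at monomial
ideals}, J. Symbolic Comput. {\bf 29} (2000).

\bibitem{MS} M.~Musta\c{t}\u{a} and V.~Srinivas, {\it Ordinary varieties
and the comparison between multiplier ideals and test ideals}, Nagoya Math.
J. {\bf 204} (2011).

\bibitem{RSW} T.~Reichelt, M.~Saito and U.~Walther, {\it Dependence of
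Lyubeznik numbers of cones of projective schemes on projective embeddings},
Selecta Math. {\bf 27} (2021).

\bibitem{Sa90} M.~Saito, {\it Mixed Hodge modules}, Publ. Res. Inst. Math.
Sci. {\bf 26} (1990).

\bibitem{Sa00} M.~Saito, {\it Mixed Hodge complexes on algebraic
varieties}, Math.Ann. {\bf 316} (2000).

\bibitem{ShY} K.~Shibata and K.~Yanagawa, {\it Lyubeznik numbers of the
face rings of simplicial posets}, arXiv:2610.38478.

\bibitem{SW} A.~K.~Singh and U.~Walther, {\it On the arithmetic rank of
certain Segre products}, Contemp. Math. {\bf 390} (2005).

\bibitem{ST} V.~Srinivas and S.~Takagi, {\it Nilpotence of Frobenius action
and the Hodge filtration on local cohomology}, Adv. Math. {\bf 305} (2017).

\bibitem{Wu} Y.-T.~Wu, {\it On the $p$-adic local invariant cycle theorem},
Math. Z. {\bf 285} (2017).

\bibitem{Ya01} K.~Yanagawa, {\it Bass numbers of local cohomology modules
with supports in monomial ideals}, Math. Proc. Cambridge Philos. Soc.
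{\bf 131} (2001).

\bibitem{Zh} W.~Zhang, {\it Lyubeznik numbers of projective schemes}, Adv.
Math. {\bf 228} (2011).

\end{thebibliography}

\end{document}
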